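\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Local Converse Theorem for $\RU(1,1)$}
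\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Zhang's local converse theorem and stability theorem for the $\gamma$-factors of $\RU(1,1)\times\Res_{E/F}(\GL_1)$. Both statements follow from one identity between functions on the group, by inserting test functions of integral zero. The proof applies to every quadratic extension of $p$-adic fields and, with a small change, to $\GL_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $H=\RU(1,1)(F)$ be the quasi-split unitary group in two variables attached to a quadratic extension $E/F$ of $p$-adic fields. Fix a nontrivial additive character $\psi$ of $F$, and a character $\mu$ of $E^\times$ extending the quadratic character of $F^\times$ attached to $E$. The zeta integral of Gelbart, Rogawski and Soudry \cite[\S7]{GRS} pairs three representations of $H$: a $\psi$-generic irreducible representation $\pi$, the Weil representation $\omega_{\mu,\psi^{-1},\chi}$ attached to a character $\chi$ of the norm one group $E^1$, and the principal series induced from $\eta|~|^{s-1/2}$, where $\eta$ is a quasi-character of $E^\times$. The pair $(\chi,\eta)$ is called compatible if $\omega_\pi\mu\chi\eta=1$ on $E^1$, where $\omega_\pi$ is the central character of $\pi$. For such a pair, the functional equation of the integral defines a factor $\gamma(s,\pi,\omega_{\mu,\psi^{-1},\chi},\eta)$, see \S1.

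Our purpose is to give a short proof of the following theorem.

\begin{thm}[Theorem \ref{main}, Converse theorem and stability for $\RU(1,1)$]
Suppose that $\pi$ and $\pi'$ are irreducible smooth $\psi$-generic representations of $H$ and that $\omega_\pi=\omega_{\pi'}$.
\begin{enumerate}
\item If $\gamma(s,\pi,\omega_{\mu,\psi^{-1},\chi},\eta)=\gamma(s,\pi',\omega_{\mu,\psi^{-1},\chi},\eta)$ for every compatible pair $(\chi,\eta)$, then $\pi\cong\pi'$.
\item There is an integer $l=l(\pi,\pi',\mu,\psi)$ such that these two factors are equal for every compatible pair in which $\eta$ has conductor exponent greater than $l$.
\end{enumerate}
\end{thm}

This is the main theorem of Zhang \cite[Theorem 3.9]{Zh1}, where ramified extensions of residue characteristic $2$ are excluded. Zhang uses Baruch's method of Howe vectors \cite{Ba1,Ba2}. He writes the difference of the two $\gamma$-factors as a Mellin transform, by computing both sides of the functional equation on vectors whose level grows with the conductor of $\eta$, and then descends to a fixed level. The shortest version of this argument known to us is the one given for $\SL_2$ by Chai and Zhang \cite{CZ}; for higher rank, see \cite{Zh2,Zh3}. There is also a route through much deeper results. The converse theorem and stability for the Langlands-Shahidi factors of even unitary groups are treated in \cite{M1} and \cite{KK}, and Morimoto \cite{M2} identifies those factors with the Rankin-Selberg ones.

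Our proof does not compute the difference of the $\gamma$-factors. Let $\theta_\phi$ be the Whittaker function of a vector $\phi\in\CS(E)$ in the full Weil representation. We choose, once and for all, nonzero Whittaker functions $W,W'$ of $\pi,\pi'$ such that
$$(W-W')\,\theta_\phi=\Big(\int_E\phi(y)dy\Big)\,G$$
for all $\phi$ supported in a fixed neighborhood of $1$. Here $G$ is a fixed function, supported on the big cell, with the same zeros as $W-W'$. If $\eta$ is highly ramified, we take for $\phi$ a truncation of $\eta^{-1}$. Its integral is zero, so the zeta integrals of $\pi$ and $\pi'$ have \emph{the same integrand}, and (2) follows. For (1), we put a function of integral zero into the section of the principal series instead. One side of the functional equation for $W-W'$ is then zero, and the other is a Mellin transform of $G$.

Several steps of the earlier proofs are thereby removed. We need neither the compact open subgroups and characters attached to Howe vectors, nor their analogue for the Weil representation, nor a comparison of different levels. We do not evaluate an intertwining integral or a Gauss sum. The nonvanishing of exponential integrals over $E^1$, used in \cite{Zh1}, is not needed. Neither is the effect of the norm on the unit filtration, which is the source of the restriction on $E/F$ there.

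Some ingredients are borrowed. Lemma \ref{pair} is a qualitative form of an observation of Baruch (compare \cite[Proposition 3.4]{Zh1}), and the averaging in its proof is the one that defines Howe vectors. The function $\Phi$ in Lemma \ref{nonzero} is also Baruch's. The full Weil representation, with $\phi$ the characteristic function of a small neighborhood of $1$, is used in \cite{CZ}. The comparison of Whittaker functions that agree on the small cell and the use of Mellin inversion are classical for $\GL_n$, see \cite{JL,JS}, and truncated characters serve as test functions already in Tate's thesis. From \cite{Zh1} we take only the definitions.

In the last section we adapt the argument to $E=F\times F$. This gives the companion result \cite[Theorem 5.11]{Zh1} for $\GL_2$.

\section*{Notations}
We write $a\mapsto\bar a$ for the conjugation of $E/F$, $\Nm$ and $\tr$ for the norm and trace, and $|a|=|a\bar a|_F$. The symbols $\CO_E,\CP_E,q_E$ and $\CO_F,\CP_F,q_F$ have their usual meaning. The space of locally constant compactly supported functions on $A$ is $\CS(A)$, and $\one_A$ is the characteristic function of $A$. Additive measures on $F$ are self-dual for $\psi$, and $d^*$ indicates a multiplicative Haar measure. For $a\in E^\times$ and $x\in F$, put
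$$t(a)=\begin{pmatrix}a&\\&\bar a^{-1}\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad \bar n(x)=\begin{pmatrix}1&\\x&1\end{pmatrix},\quad w=\begin{pmatrix}&1\\-1&\end{pmatrix}.$$
Then $H=\{h\in\GL_2(E):hw\,{}^t\bar h=w\}$. Let $T=t(E^\times)$, $N=n(F)$ and $B=TN$. The center of $H$ is $Z=t(E^1)$, and $H=T\cdot\SL_2(F)=B\sqcup BwN$. We have
$$t(a)n(x)=n(a\bar ax)t(a),\qquad wn(x)\in B\,\bar n(x^{-1})\quad(x\ne0).$$
Each of $t(a)wn(x)$ and $t(a)\bar n(x)$ parametrizes a subset of full measure in $N\backslash H$, on which the invariant measure is $|a|^{-1}d^*a\,dx$.

\section{Local zeta integrals for $\RU(1,1)$}
This section recalls the definition of the $\gamma$-factor.

\subsection{The Weil representation}
The Weil representation $\omega=\omega_{\mu,\psi^{-1}}$ of $H$ acts on $\CS(E)$ by
\begin{equation}\label{weil}
\begin{gathered}
\omega(t(a))\phi(y)=\mu(a)|a|^{1/2}\phi(ay),\qquad \omega(n(x))\phi(y)=\psi(-xy\bar y)\phi(y),\\
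\omega(w)\phi(z)=c\int_E\phi(y)\psi(-\tr(z\bar y))dy,
\end{gathered}
\end{equation}
where $c\ne0$ is a constant. (Conventions differ on the sign in front of the trace; it plays no role below.) Put $\theta_\phi(h)=(\omega(h)\phi)(1)$. Then $\theta_\phi(n(b)h)=\psi(-b)\theta_\phi(h)$, and
\begin{equation}\label{theta}
\theta_\phi(t(a)wn(x))=c\,\mu(a)|a|^{1/2}\int_E\phi(y)\,\psi\big(-xy\bar y-\tr(a\bar y)\big)dy.
\end{equation}
Since $E^1$ is compact, $\omega$ is the direct sum, over the characters $\chi$ of $E^1$, of the representations $\omega_{\mu,\psi^{-1},\chi}$ on the spaces $\CS(E,\chi)=\{\phi:\phi(zy)=\chi(z)\phi(y)\text{ for }z\in E^1\}$.

\subsection{The local zeta integral}
Let $\pi$ be an irreducible smooth $\psi$-generic representation of $H$. Its Whittaker model $\CW(\pi,\psi)$ consists of functions $W$ on $H$, each right invariant under an open subgroup, with $W(n(b)h)=\psi(b)W(h)$. For fixed $h$ and small $x$ we have $W(t(a)h)=W(t(a)n(x)h)=\psi(a\bar ax)W(t(a)h)$. Hence
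\begin{equation}\label{large}
W(t(a)h)=0\quad\text{for $|a|$ large}.
\end{equation}

Let $\eta$ be a quasi-character of $E^\times$. A function $\Phi\in\CS(F^2)$ gives a section of $\Ind_B^H(\eta|~|^{s-1/2})$, namely
$$f(s,t(a)g,\Phi,\eta)=\eta(a)|a|^s\int_{F^\times}\Phi((0,r)g)\eta(r)|r|^sd^*r,\qquad a\in E^\times,\ g\in\SL_2(F).$$
For $W\in\CW(\pi,\psi)$ and $\phi\in\CS(E)$, the zeta integral is
\begin{equation}\label{zeta}
\Psi(s,W,\phi,\Phi,\eta)=\int_{N\backslash H}W(h)\theta_\phi(h)f(s,h,\Phi,\eta)dh.
\end{equation}
For small $|a|$, the function $a\mapsto W(t(a)h)$ is a linear combination of quasi-characters times powers of $\log|a|$, see \cite[\S6]{CS}. By (\ref{large}) and the Iwasawa decomposition, (\ref{zeta}) therefore converges absolutely for $\Re(s)\gg0$ and is a rational function of $q_E^{-s}$.

\begin{lem}\label{nonzero}
Let $U$ be a compact open subgroup of $E^\times$ on which $\mu(a)W(t(a))=1$, and let $\phi=\eta^{-1}\one_U$. Then $\Psi(s,W,\phi,\Phi,\eta)$ is a nonzero constant for some $\Phi$.
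\end{lem}
\begin{proof}
Take $i\geq1$ so large that $\eta$ is trivial on $1+\CP_F^i$ and $\bar n(\CP_F^i)$ fixes $W$ and $\phi$. Let $\Phi$ be the characteristic function of $\CP_F^i\times(1+\CP_F^i)$. Since $(0,r)\bar n(x)=(rx,r)$, we have $f(s,\bar n(x),\Phi,\eta)=\vol(1+\CP_F^i)\one_{\CP_F^i}(x)$. In the coordinates $t(a)\bar n(x)$, the integral (\ref{zeta}) is thus a positive constant times
\[\int_{E^\times}W(t(a))\mu(a)\phi(a)\eta(a)|a|^{s-1/2}d^*a=\vol(U).\qedhere\]
\end{proof}

\subsection{The local functional equation}
Put $\eta^*(a)=\eta(\bar a)^{-1}$ and
$$\hat\Phi(x,y)=\int_{F^2}\Phi(u,v)\psi(yu-xv)du\,dv.$$
The map $\Phi\mapsto\hat\Phi$ is an involution and commutes with right translation by $\SL_2(F)$. The $\gamma$-factor is, by definition, the meromorphic function such that
\begin{equation}\label{fe}
\Psi(1-s,W,\phi,\hat\Phi,\eta^*)=\gamma(s,\pi,\eta)\Psi(s,W,\phi,\Phi,\eta)\qquad\text{for all }W,\phi,\Phi.
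\end{equation}
This is the factor of \cite{Zh1}. Indeed, $\eta$ is compatible with exactly one $\chi$, and $\eta^*=\eta$ on $E^1$. If $\phi\in\CS(E,\chi')$ with $\chi'\neq\chi$, integration over $Z$ shows that both sides of (\ref{fe}) vanish. If $\phi\in\CS(E,\chi)$, both integrals are $\vol(Z)$ times the integrals over $ZN\backslash H$ used in \cite{Zh1}. Thus
$$\gamma(s,\pi,\eta)=\gamma(s,\pi,\omega_{\mu,\psi^{-1},\chi},\eta).$$

\begin{rem}\upshape
For completeness, we recall the standard reason why a function satisfying (\ref{fe}) exists. The sections $f(s,\cdot,\Phi,\eta)$ exhaust the induced representation, and a meromorphic multiple of the standard intertwining operator sends $f(s,\cdot,\Phi,\eta)$ to $f(1-s,\cdot,\hat\Phi,\eta^*)$, see \cite[\S14]{J} and \cite{Ba2}. So, for $s$ outside a countable set, both integrals in (\ref{fe}) are invariant forms on $\pi\otimes\omega\otimes\Ind_B^H(\eta|~|^{s-1/2})$. By Frobenius reciprocity, the space of such forms is $\Hom_B(\pi\otimes\omega,\eta^{-1}|~|^{1-s})$. The $B$-module $\omega$ contains $\CS(E^\times)\cong\ind_N^B(\psi^{-1})$, and the quotient is a character of $T$. The submodule contributes $\Hom_N(\pi,\psi)$, which has dimension one \cite{Sh}. The quotient contributes for only finitely many values of $q_E^{-s}$, because the Jacquet module $\pi_N$ has finite dimension. Hence the two integrals are proportional, and the one on the right is nonzero by Lemma \ref{nonzero}.
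\end{rem}

\section{The local converse theorem for $\RU(1,1)$}
Throughout this section, $\pi$ and $\pi'$ are irreducible smooth $\psi$-generic representations of $H$ with $\omega_\pi=\omega_{\pi'}$.

\subsection{The difference of two Whittaker functions}

\begin{lem}\label{pair}
There are $W\in\CW(\pi,\psi)$ and $W'\in\CW(\pi',\psi)$ with $W(1)=W'(1)=1$, and a fractional ideal $X$ of $F$, such that $D=W-W'$ vanishes outside $Bwn(X)$ and satisfies $D(hn(x))=\psi(x)D(h)$ for $h\in H$, $x\in X$.
\end{lem}
\begin{proof}
For a fractional ideal $X$, put $e_XW(h)=\vol(X)^{-1}\int_XW(hn(x))\psi(-x)dx$. The operator $e_X$ preserves each Whittaker model, and
\begin{equation}\label{average}
e_XW(t(a))=W(t(a))\cdot\vol(X)^{-1}\int_X\psi((a\bar a-1)x)dx.
\end{equation}
In particular it preserves the value at $1$.

Choose $W_0$ and $W_0'$ in the two models with value $1$ at the identity. Their difference $D_0$ is smooth, vanishes at $1$, and has a central character. So there is an open subgroup $U_0\subset E^\times$ such that $D_0(t(a))=0$ for $a\in E^1U_0$, that is, for $a\bar a\in\Nm(U_0)$. Since the norm is an open map, $\Nm(U_0)$ is a neighborhood of $1$. For a large ideal $X_0$, the integral in (\ref{average}) therefore vanishes whenever $a\bar a\notin\Nm(U_0)$. Thus $e_{X_0}D_0$ vanishes on $T$, and hence on $B$.

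By smoothness, $e_{X_0}D_0$ also vanishes on $B\bar n(x^{-1})=Bwn(x)$ for all large $x$. So it vanishes outside $Bwn(X)$ for some $X$. This set is stable under right translation by $n(X)$, and we may take $W=e_Xe_{X_0}W_0$ and $W'=e_Xe_{X_0}W_0'$.
\end{proof}

We fix $W,W',D$ and $X$ as in the lemma. Define a function $G$ on $N\backslash H$ by $G=0$ on $B$ and
$$G(t(a)wn(x))=c\,\mu(a)|a|^{1/2}\psi(-\tr(a))\,D(t(a)w)\,\one_X(x).$$
It is right invariant under $n(X)$ and has the same zeros as $D$.

\begin{prop}\label{key}
Let $U=1+\CP_E^l$ with $l$ sufficiently large. For every $\phi\in\CS(E)$ supported in $U$, we have
$$D\,\theta_\phi=\Big(\int_E\phi(y)dy\Big)\,G.$$
\end{prop}
\begin{proof}
Both sides are left $N$-invariant. By (\ref{large}), there is a $C$ such that $D(t(a)w)=0$ for $|a|>C$. So it suffices to compare the two sides at $t(a)wn(x)$ with $|a|\le C$ and $x\in X$. Since $a$ and $x$ are bounded, for large $l$ we have
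$$\psi\big(-xy\bar y-\tr(a\bar y)\big)=\psi(-x-\tr(a))$$
for all such $a,x$ and all $y\in U$. Insert this in (\ref{theta}) and multiply by $D(t(a)wn(x))=\psi(x)D(t(a)w)$.
\end{proof}

\subsection{The converse theorem and stability}

\begin{thm}\label{main}
Let $E/F$ be any quadratic extension of $p$-adic fields, and let $\pi,\pi'$ be as above.
\begin{enumerate}
\item If $\gamma(s,\pi,\eta)=\gamma(s,\pi',\eta)$ for every quasi-character $\eta$ of $E^\times$, then $\pi\cong\pi'$.
\item There is an integer $l=l(\pi,\pi',\mu,\psi)$ such that $\gamma(s,\pi,\eta)=\gamma(s,\pi',\eta)$ whenever $\eta$ is nontrivial on $1+\CP_E^l$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $U=1+\CP_E^l$ as in Proposition \ref{key}, so small that $\mu(a)W(t(a))=1$ on $U$.

(1) Take $\phi$ supported in $U$ with integral $1$, so that $D\theta_\phi=G$. Suppose that $\Phi$ is invariant under $n(X)$. Integrating in the coordinates $t(a)wn(x)$ and using $(0,r)w=(-r,0)$, we get, for any $\eta$ and $\Re(s)\gg0$,
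\begin{equation}\label{product}
\Psi(s,D,\phi,\Phi,\eta)=\vol(X)\int_{F^\times}\Phi(-r,0)\eta(r)|r|^sd^*r\cdot\int_{E^\times}G(t(a)w)\eta(a)|a|^{s-1}d^*a.
\end{equation}

Now fix $\eta$, and choose $\xi\in\CS(F^\times)$ such that
$$\int_F\xi(r)dr=0,\qquad \int_{F^\times}\xi(r)\eta(r)|r|^sd^*r\not\equiv0.$$
This is possible because, for a suitable $s$, the measures $dr$ and $\eta(r)|r|^sd^*r$ on $F^\times$ are not proportional. Put $\Phi(u,v)=\xi(-u)\one_Y(v)$, where $Y$ is a fractional ideal containing $uX$ for every $u$ in the support of $\xi$. Since $(u,v)n(x)=(u,v+ux)$, the function $\Phi$ is invariant under $n(X)$, and hence so is $\hat\Phi$.

As $\xi$ has integral zero, $\hat\Phi(r,0)=0$ for all $r$. By (\ref{product}), the rational function $\Psi(s,D,\phi,\hat\Phi,\eta^*)$ is identically zero. The $\gamma$-factors of $\pi$ and $\pi'$ being equal, we may subtract their functional equations (\ref{fe}) at $(1-s,\hat\Phi,\eta^*)$. This gives
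$$\Psi(s,D,\phi,\Phi,\eta)=\gamma(1-s,\pi,\eta^*)\Psi(1-s,D,\phi,\hat\Phi,\eta^*)=0.$$
By (\ref{product}) and the second condition on $\xi$, it follows that
\begin{equation}\label{mellin}
\int_{E^\times}G(t(a)w)\eta(a)|a|^{s-1}d^*a=0,\qquad\Re(s)\gg0.
\end{equation}
The left side is a convergent Laurent series in $q_E^{-s}$, so $\int_{|a|=q_E^k}G(t(a)w)\eta(a)d^*a=0$ for all $k$ and all $\eta$. Fourier inversion on $\CO_E^\times$ gives $G=0$. Thus $W=W'$. The irreducible spaces $\CW(\pi,\psi)$ and $\CW(\pi',\psi)$ have a nonzero element in common, so they coincide and $\pi\cong\pi'$.

(2) Suppose that $\eta$ is nontrivial on $U$. The measure $dy$ restricts to a Haar measure of the group $U$, so $\phi=\eta^{-1}\one_U$ has integral zero. By Proposition \ref{key}, we have $W\theta_\phi=W'\theta_\phi$ on $H$. Hence $W$ and $W'$ give the same integrals on both sides of (\ref{fe}), for every $\Phi$. By Lemma \ref{nonzero}, the integral on the right is nonzero for some $\Phi$. Therefore $\gamma(s,\pi,\eta)=\gamma(s,\pi',\eta)$.
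\end{proof}

\section{The local converse theorem for $\GL_2$}
In this section $E=F\times F$, with $\overline{(a_1,a_2)}=(a_2,a_1)$, and $H=\GL_2(F)$. We put $t(a)=\diag(a_1,a_2^{-1})$ and $\mu=1$, and write $\eta(a)=\eta_1(a_1)\eta_2(a_2)^{-1}$. The formulas (\ref{weil}) and (\ref{zeta}) keep their meaning, and (\ref{zeta}) again converges absolutely for $\Re(s)\gg0$.

Let $\chi=(\omega_\pi\eta_1\eta_2)^{-1}$. The functions $h\mapsto\int_Z\chi^{-1}(z)\theta_\phi(zh)dz$ are the Whittaker functions of the principal series attached to $(1,\chi)$, see \cite[\S3]{JL}. Integrating first over $Z$, we see that (\ref{zeta}) is the Rankin-Selberg integral of this principal series with $\pi\otimes\eta_1$. It satisfies (\ref{fe}), by \cite[Theorem 14.7]{J} and \cite[Theorem 2.7]{JPSS}. The resulting factor $\gamma(s,\pi,\eta)$ is denoted by $\gamma(s,\pi,\omega_{\psi^{-1},\chi},\eta_1)$ in \cite{Zh1}.

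\begin{thm}\label{split}
Suppose that $\pi$ and $\pi'$ are irreducible smooth generic representations of $\GL_2(F)$ and that $\omega_\pi=\omega_{\pi'}$.
\begin{enumerate}
\item If $\gamma(s,\pi,\eta)=\gamma(s,\pi',\eta)$ for every $\eta$ with $\chi\ne|~|_F^{\pm1}$, then $\pi\cong\pi'$.
\item There is an integer $l$ such that $\gamma(s,\pi,\eta)=\gamma(s,\pi',\eta)$ whenever both $\eta_1$ and $\eta_2$ are nontrivial on $1+\CP_F^l$. In particular, for fixed $\chi$, equality holds for all sufficiently ramified $\eta_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemmas \ref{nonzero} and \ref{pair} hold with the same proofs. So does (\ref{large}), but it now bounds only the product $a_1a_2$. We therefore use (\ref{theta}) directly, in place of Proposition \ref{key}.

(1) Fix $b\in E^\times$. Let $\phi$ be the characteristic function of a compact open neighborhood of $1$ on which $\psi(\tr(b\bar y))$ is constant and $\psi(xy\bar y)=\psi(x)$ for all $x\in X$. Then $\theta_\phi(t(b)w)\neq0$. Moreover, $G=D\theta_\phi$ is supported in $Bwn(X)$ and is right invariant under $n(X)$. As before, these two properties give (\ref{product}), and hence (\ref{mellin}) for every $\eta$ with $\chi\ne|~|_F^{\pm1}$; note that $\eta$ and $\eta^*$ determine the same $\chi$.

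Let $\varpi$ be a uniformizer of $F$, and fix the restrictions of $\eta_1,\eta_2$ to $\CO_F^\times$. The left side of (\ref{mellin}) is a Laurent series in $z_1=\eta_1(\varpi)q_F^{-s}$ and $z_2=\eta_2(\varpi)^{-1}q_F^{-s}$. It converges for small nonzero $z_1,z_2$, since $\omega(w)\phi$ has compact support. The condition on $\chi$ excludes at most two values of $z_1/z_2$, so the series is zero. By Fourier inversion on $\CO_F^\times\times\CO_F^\times$ we get $G=0$, and so $D(t(b)w)=0$. As $b$ is arbitrary, $W=W'$ and $\pi\cong\pi'$.

(2) By (\ref{large}), there is a fractional ideal $Y\supset X$ such that $D(t(a)wn(x))\ne0$ implies that $x\in X$ and that $a_1$ or $a_2$ lies in $Y$. Take $U=(1+\CP_F^l)\times(1+\CP_F^l)$, with $l\geq1$ so large that $\psi$ is trivial on $Y\CP_F^l$ and $W(t(a))=1$ on $U$. Under the hypothesis on $\eta$, the function $\phi=\eta^{-1}\one_U$ has integral zero in each variable separately. The kernel in (\ref{theta}) is $\psi(-xy_1y_2-a_1y_2-a_2y_1)$. For $x\in X$ and $y\in U$, it is independent of $y_2$ if $a_1\in Y$, and of $y_1$ if $a_2\in Y$. Hence $D\theta_\phi=0$, and we conclude by (\ref{fe}) and Lemma \ref{nonzero} as before.
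\end{proof}

\end{document}
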